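\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{de}[thm]{Definition}

\def\Pf{\noindent{\bf Proof.\ \,}}
\def\eop{\hfill$\square$\medskip}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cZ{{\mathcal Z}}
\def\one{{\bf 1}}
\def\zz{{\bf z}}
\def\Rep{\operatorname{Rep}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Aut{\operatorname{Aut}}
\def\Fun{\operatorname{Fun}}
\def\Mext{\operatorname{Mext}}
\def\Vect{\operatorname{Vec}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Frames and their Codes for Arbitrary Rational\\ Vertex Operator Algebras}
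\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\bf Abstract}
\addcontentsline{toc}{section}{Abstract}
\medskip

\noindent
A framed vertex operator algebra is an extension of a tensor power of
$L(\frac12,0)$, and it is governed by binary codes. We determine which
rational vertex operator algebras can take the place of $L(\frac12,0)$.
The distance of an extension of $A^{\otimes n}$ is the least number of
nonvacuum tensor factors in one of its nonvacuum irreducible summands.
For every strongly rational $A$ with positive conformal weights we prove the
following alternative. If the module category of $A$ is nilpotent, there are
holomorphic extensions whose distance grows like a power of $n$. If it is not
nilpotent, every holomorphic extension of every tensor power has distance at
most $2$. Among the unitary Virasoro minimal models only $L(\frac12,0)$ is of
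the first kind. We also show that every extension of distance at least $3$,
holomorphic or not, is an iterated simple current extension and has a nilpotent
pointwise frame stabilizer.

In the construction, binary codes are replaced by subgroups of $G^n$ for a
finite nilpotent group $G$. The condition that a code be triply even is replaced
by the vanishing of a class in a finite abelian group. An appendix contains two
estimates for nilpotent groups.

\tableofcontents

\section*{Notation and terminology}
\addcontentsline{toc}{section}{Notation and terminology}

\begin{tabular}{ll}
$A$, $A_i$ & Positive strongly rational VOAs.\\
$\cC^{(j)}$ & The $j$-th iterated adjoint subcategory of $\cC$.\\
$\cC_L$, $\cC_L^0$ & The modules, resp.\ local modules, of an algebra $L$ in $\cC$.\\
$\cD'$ & The centralizer of a fusion subcategory $\cD$.\\
$d(V)$, $d(L)$ & The distance of an extension $V$, resp.\ of an algebra $L$.\\
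$\dim$ & Frobenius--Perron dimension.\\
$\Fun(G/H)$ & The algebra of complex functions on $G/H$.\\
$\cM|_H$ & The restriction of a minimal extension $\cM$ to a subgroup $H$.\\
$\Mext(G,z)$ & The group of minimal extensions of $\Rep(G,z)$.\\
$o(H)$ & The obstruction of a subgroup $H\le G^n$.\\
$\Rep(A)$ & The module category of $A$.\\
$\Rep(G,z)$ & Representations of $G$ on superspaces, with $z$ acting as parity.\\
$T$ & The tensor product $A_1\otimes\cdots\otimes A_n$.\\
VOA & Vertex operator algebra.\\
$\cZ(\cC)$ & The Drinfeld center of $\cC$.\\
$\zz$ & The element $(z,\ldots,z)$ of $G^n$.
\end{tabular}

\section{Introduction}

We decide for which rational vertex operator algebras the tensor powers have
holomorphic extensions which behave like codes of large minimum distance.

\medskip

Framed VOAs were introduced by Dong, Griess and H\"ohn~\cite{DGH}. Griess and
H\"ohn~\cite{GH} classified the frames of the $E_8$ lattice VOA and found their
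stabilizers. They presented this as a test case for the general problem of
extending a rational VOA, for which they noted that no theory was available. The
framed case has since been closely tied to coding theory: by Lam and
Yamauchi~\cite{LY}, the structure codes of holomorphic framed VOAs are the
triply even binary codes which contain the all-one word and have length
divisible by $16$. With the uniqueness of the moonshine module~\cite{DJJR}, the
classification in central charge $24$ is complete. For large central charge one
cannot expect a list. It is natural to ask instead which VOAs can serve as the
alphabet of a coding theory, as lattice VOAs and $L(\frac12,0)$ do. The answer
turns out to depend only on the fusion rules.

\medskip

We first fix the terminology. A VOA is {\em strongly rational\/} if it is simple,
self-contragredient, rational, $C_2$-cofinite and of CFT type. It is
{\em positive\/} if all its irreducible modules other than itself have positive
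conformal weight. Unitary strongly rational VOAs are positive
(\cite{DRXZ}, Prop.~3). Throughout, $A$, $A_1$, \dots, $A_n$ are positive
strongly rational VOAs and $T=A_1\otimes\cdots\otimes A_n$.

\begin{de}\rm
An {\em extension\/} of $T$ is a simple VOA $V\supseteq T$ of CFT type with the
same Virasoro element. The {\em support\/} of an irreducible $T$-module
$X_1\otimes\cdots\otimes X_n$ is the set of $i$ with $X_i\not\cong A_i$. The
{\em distance\/} $d(V)$ is the least size of a nonempty support of an
irreducible $T$-submodule of $V$. We put $d(T)=\infty$.
\end{de}

For the extension of $V_{A_1}^{\otimes n}$ defined by a doubly even binary code,
where $V_{A_1}$ is the lattice VOA of the root lattice of rank one, this is the
minimum distance of the code. Four of the five frames of~\cite{GH} have distance
$2$ and the fifth has distance $4$.

For a fusion category $\cC$, put $\cC^{(0)}=\cC$ and let $\cC^{(j+1)}$ be the
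fusion subcategory generated by all $X\otimes X^*$ with $X\in\cC^{(j)}$ simple.
Following Gelaki and Nikshych~\cite{GN}, $\cC$ is {\em nilpotent\/} if
$\cC^{(t)}=\Vect$ for some $t$. The least such $t$ is its {\em class}.

\medskip

\noindent{\bf Main Theorem I\ \,}{\sl Let $V$ be an extension of
$T=A_1\otimes\cdots\otimes A_n$.
\begin{enumerate}
\item Fix $i$. Suppose that no irreducible $T$-submodule of $V$ has a support
which contains $i$ and has at most two elements. Then the $i$-th tensor factors
of the irreducible $T$-submodules of $V$ generate a nilpotent subcategory of
$\Rep(A_i)$, of class at most $n-1$. If $V$ is holomorphic, this subcategory is
all of $\Rep(A_i)$.
\item If $d(V)\ge3$, then $V$ is obtained from $T$ by a finite sequence of simple
current extensions, and the automorphisms of $V$ which fix $T$ pointwise form a
finite nilpotent group.
\end{enumerate}}

\noindent{\bf Main Theorem II\ \,}{\sl The following conditions on $A$ are
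equivalent.
\begin{enumerate}
\item The category $\Rep(A)$ is nilpotent.
\item Some $A^{\otimes n}$, $n\ge1$, has a holomorphic extension of distance at
least $3$.
\item For every $d$, some $A^{\otimes n}$, $n\ge1$, has a holomorphic extension
of distance at least $d$.
\end{enumerate}
If $\Rep(A)$ is nilpotent of class $t$, then in (iii) one can take
$n\le C\,d^{\,10t+1}$, where $C$ depends only on $\Rep(A)$.}

\medskip

In terms of conformal weights the two theorems give the following statement.

\begin{cor}\label{weights}
Assume that $A$ is not holomorphic, and let $h$ be the largest conformal weight
of an irreducible $A$-module.
\begin{enumerate}
\item If $\Rep(A)$ is nilpotent, there is an $\alpha>0$ such that, for
infinitely many $n$, some holomorphic extension of $A^{\otimes n}$ coincides with
$A^{\otimes n}$ in all weights below $n^{\alpha}$.
\item Otherwise every holomorphic extension of $A^{\otimes n}$ contains at least
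$n/2$ inequivalent nonvacuum irreducible submodules of conformal weight at most
$2h$.
\end{enumerate}
\end{cor}

\smallskip

We describe the closest earlier work. \'Etale algebras in a product of two
categories were described by Davydov, Nikshych and Ostrik~\cite{DNO} in the
manner of Goursat's lemma. Main Theorem~I~(i) is the counterpart for many
factors of a known fact about groups: a subgroup of a finite direct product
which maps onto every pair of factors contains a term of the lower central
series (see~\cite{BHMS}; for perfect groups this is Ribet's lemma~\cite{Rib}).
Related limitations of codes over nonabelian groups were found by
Forney~\cite{Fo}. For framed VOAs, where no condition on the distance is needed,
the conclusions of Main Theorem~I~(ii) are in~\cite{DGH,LY}.

Unbounded distance was available from classical codes for lattice VOAs, and for
$L(\frac12,0)$ by applying~\cite{LY} to Reed--Muller codes. To our knowledge, no
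criterion for a general $A$ was known. Our construction uses the symmetric
subcategories of nilpotent modular categories studied by Drinfeld, Gelaki,
Nikshych and Ostrik~\cite{DGNO1}, and the group of minimal extensions of Lan,
Kong and Wen~\cite{LKW}. It also uses the four squares argument which Griess and
H\"ohn apply to lattices in the appendix of~\cite{GH}.

\begin{rem}\rm
Two things are not proved here. Doubly even self-dual codes can have distance
linear in the length~\cite{MST}, whereas we obtain only a power of $n$, with an
exponent which we have not optimized. Also, Corollary~\ref{weights} compares $V$
with $A^{\otimes n}$ and not with the Virasoro subalgebra of $V$. It does not
bear on the existence of extremal VOAs.
\end{rem}

Main Theorem~I is proved in Section~\ref{general}. Section~\ref{groups}
introduces the structure groups which replace structure codes, and
Section~\ref{large} proves Main Theorem~II. Section~\ref{cases} treats
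individual families. The two estimates needed in Section~\ref{large} are in the
Appendix.

\section{General results about extensions of tensor products}\label{general}

\subsection{Algebras and nilpotent categories}

The category $\Rep(A_i)$ is modular~\cite{Hu}. By positivity its categorical
dimensions are the Frobenius--Perron dimensions~\cite{DLN}. All modular
categories below are assumed to have this property. The category $\Rep(T)$ is the
Deligne product of the $\Rep(A_i)$.

An algebra $L$ in a braided fusion category $\cC$ is {\em \'etale\/} if it is
commutative and separable, and {\em connected\/} if $\Hom(\one,L)=\CC$. We use the
following facts about a connected \'etale algebra $L$; see \cite{DMNO},
Sections~3 and~4, and \cite{DNO}, Section~3.

\begin{description}
\item[(A1)] The $L$-modules form a fusion category $\cC_L$ of dimension
$\dim\cC/\dim L$. The functor $\Phi(X)=X\otimes L$ is a tensor functor
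$\cC\to\cC_L$, every $L$-module is a summand of some $\Phi(X)$, and
$$\Hom(\Phi(X),\Phi(Y))\cong\Hom(X\otimes Y^*,L).$$
\item[(A2)] The local modules form a braided fusion category $\cC_L^0$. Its
connected \'etale algebras are the connected \'etale algebras $\widetilde L$ of
$\cC$ containing $L$, and $(\cC_L^0)^0_{\widetilde L}\simeq\cC^0_{\widetilde L}$.
For a fusion subcategory $\cD$, the largest subobject $L\cap\cD$ of $L$ lying in
$\cD$ is a connected \'etale algebra.
\item[(A3)] If $\cC$ is nondegenerate, so is $\cC_L^0$, and
$\dim\cC_L^0=\dim\cC/(\dim L)^2$. One calls $L$ {\em Lagrangian\/} if
$\cC_L^0=\Vect$. In that case $\Phi$ lifts to an equivalence
$\cC\simeq\cZ(\cC_L)$. Conversely, for a fusion category $\cF$ the center
$\cZ(\cF)$ has a Lagrangian algebra $I$ with $\Hom(X,I)\cong\Hom_\cF(X,\one)$ for
all $X$.
\end{description}

In a modular category with positive dimensions a connected \'etale algebra has
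trivial twist (cf.~\cite{FFRS}, Prop.~2.25). Hence the extensions $V$ of $T$
correspond to the connected \'etale algebras $L$ in $\cC=\Rep(T)$. Such a $V$ is
strongly rational and $\Rep(V)\simeq\cC_L^0$; see \cite{KO,HKL,Lin,CKM}. In
particular $V$ is holomorphic if and only if $L$ is Lagrangian. Supports and the
distance $d(L)$ are defined in any product
$\cC_1\boxtimes\cdots\boxtimes\cC_n$ as in the introduction.

We also use the following facts from~\cite{GN}.

\begin{description}
\item[(N1)] Products and fusion subcategories of nilpotent categories of class at
most $t$ are nilpotent of class at most $t$. If $\cC$ is nilpotent, so is
$\cC_L$. For a finite group $G$, the category $\Rep(G)$ is nilpotent of class $t$
if and only if $G$ is.
\item[(N2)] A fusion category $\cD$ has a universal grading by a finite group
$U$, with trivial component $\cD^{(1)}$. All components have the same dimension.
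The fusion subcategories containing $\cD^{(1)}$ correspond to the subgroups of
$U$. If $\cD$ is braided, $U$ is abelian.
\end{description}

\subsection{The obstruction to distance three}

In this subsection $\cC=\cC_1\boxtimes\cdots\boxtimes\cC_n$ is a product of
modular categories and $L$ is a connected \'etale algebra in $\cC$.

\begin{thm}\label{ribet}
Suppose that no simple summand of $L$ has support $\{1\}$ or $\{1,j\}$. Then the
first components of the simple summands of $L$ lie in a nilpotent fusion
subcategory of $\cC_1$ of class at most $n-1$.
\end{thm}

\Pf For $J\subseteq\{2,\ldots,n\}$ let $\cB_J\subseteq\cC_L$ consist of the
summands of the objects $\Phi(Y)$, where $Y$ lies in the product of the $\cC_j$
with $j\in J$. This is a fusion subcategory, and $\cB_\emptyset=\Vect$. Put
$$\cK_J=\{X\in\cC_1\mid\Phi(X)\in\cB_J\},$$
a fusion subcategory of $\cC_1$. By (A1) and the hypothesis,
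\begin{equation}\label{orth}
\Hom(\Phi(X),B)=0\quad\text{if $X\in\cC_1$ is simple, $X\not\cong\one$,
$B\in\cB_J$ and $|J|\le1$.}
\end{equation}
In particular $\cK_\emptyset=\Vect$.

Let $X\in\cC_1$ and $B\in\cB_J$ be simple, where $|J|\le1$. The unit object
occurs once in $X\otimes X^*$. Since $B^*\otimes B\in\cB_J$, equation
(\ref{orth}) gives
$$\End(B\otimes\Phi(X))\cong\Hom(\Phi(X\otimes X^*),B^*\otimes B)
\cong\Hom(\one,B^*\otimes B)=\CC.$$
So $B\otimes\Phi(X)$ is simple. The case $B=\one$ shows that $\Phi(X)$ is simple.

Now let $J$ be arbitrary, let $j\in J$, and let $X\in\cK_J$ be simple. The simple
object $\Phi(X)$ is a summand of $B\otimes B_1$ for some simple
$B\in\cB_{\{j\}}$ and $B_1\in\cB_{J\setminus\{j\}}$. Hence there is a nonzero
morphism $B^*\otimes\Phi(X)\to B_1$. Both objects are simple, so it is an
isomorphism. Therefore
$$B_1^*\otimes B_1\cong\Phi(X)^*\otimes B\otimes B^*\otimes\Phi(X)$$
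has $\Phi(X^*\otimes X)$ as a summand, and $X^*\otimes X$ lies in
$\cK_{J\setminus\{j\}}$. We have shown that
$$(\cK_J)^{(1)}\subseteq\cK_{J\setminus\{j\}}.$$
By induction, $\cK_J$ is nilpotent of class at most $|J|$.

Finally, let $X\boxtimes Y$ be a simple summand of $L$ with $X\in\cC_1$. Then
$\Hom(\Phi(X),\Phi(Y^*))\ne0$ by (A1). As $\Phi(X)$ is simple, $X$ lies in
$\cK_{\{2,\ldots,n\}}$. \eop

\begin{lem}\label{full}
If $L$ is Lagrangian and $L\cap\cC_1=\one$, then every simple object of $\cC_1$
is the first component of a simple summand of $L$.
\end{lem}

\Pf Let $s$ denote the unnormalized $S$-matrix. The multiplicities of a
Lagrangian algebra are modular invariant (\cite{KR}, Th.~3.4), so
$$\sum_Z[L:Z]\,s_{Z,W}=\dim L\cdot[L:W]$$
for all simple $W$. For simple $X\in\cC_1$ put
$a_X=\sum_Y[L:X\boxtimes Y]\dim Y$. Taking $W\in\cC_1$ we get
$\sum_Xa_Xs_{X,W}=\delta_{W,\one}\dim L$. We also have
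$\sum_X\dim X\cdot s_{X,W}=\delta_{W,\one}\dim\cC_1$. The $S$-matrix of $\cC_1$
is invertible, so $a_X=\dim X\cdot\dim L/\dim\cC_1>0$. \eop

Theorem~\ref{ribet} and Lemma~\ref{full} prove Main Theorem~I~(i).

\subsection{Simple currents and pointwise stabilizers}

\begin{lem}\label{current}
A connected \'etale algebra $L\ne\one$ in a nilpotent braided fusion category
$\cK$ has a nontrivial invertible summand.
\end{lem}

\Pf Let $j$ be maximal such that $L$ has a simple summand $X\not\cong\one$ in
$\cK^{(j)}$. Then $X\otimes X^*\in\cK^{(j+1)}$ and $L\cap\cK^{(j+1)}=\one$. By
(A1), $\Phi(X)$ is simple and $\Hom(\Phi(X),\Phi(\one))\ne0$. Hence
$X\otimes L\cong L$ and $\dim X=1$. \eop

\noindent{\bf Proof of Main Theorem I (ii).\ \,} By Theorem~\ref{ribet}, applied
to each index, the algebra $L$ of $V$ lies in a nilpotent subcategory
$\cK=\cK_1\boxtimes\cdots\boxtimes\cK_n$ of $\Rep(T)$. If $L\ne\one$, let $L_1$
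be the intersection of $L$ with the maximal pointed subcategory of $\cK$. It
defines a simple current extension of $T$, which is proper by
Lemma~\ref{current}. Now $L$ is a connected \'etale algebra of smaller dimension
in $\cK^0_{L_1}$, and this category is nilpotent by (N1). Each such step divides
the dimension by at least $2$, so after finitely many steps we reach $V$.

Let $K$ be the group of automorphisms of $V$ fixing $T$ pointwise, that is,
$K=\Aut(L)$. Twisting the right action of $L$ on itself by $g\in K$ gives a
simple $L$-bimodule. Since $L$ is connected, distinct $g$ give nonisomorphic
bimodules. There are only finitely many simple bimodules, so $K$ is finite. The
fixed point algebra $V^K$ is an extension of $T$, with algebra $L^K\in\cK$. The
irreducible $V^K$-submodules of $V$ generate a fusion category equivalent to
$\Rep(K)$~\cite{Mc}. It is contained in the nilpotent category $\cK^0_{L^K}$, so
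$K$ is nilpotent by (N1). \eop

\section{Structure groups}\label{groups}

\subsection{A self-centralizing symmetric subcategory}

Two objects {\em centralize\/} each other if their double braiding is the
identity. For simple objects $X$, $Y$ of a braided fusion category the following
three conditions are equivalent (\cite{DGNO2}, Section~3.3):
\begin{equation}\label{proj}
\begin{array}{l}
X\otimes X^*\text{ centralizes }Y;\qquad X\text{ centralizes }Y\otimes Y^*;\\
\text{the double braiding of $X$ and $Y$ is a scalar.}
\end{array}
\end{equation}
In a nondegenerate category $\cC$ one has $\dim\cD\cdot\dim\cD'=\dim\cC$ for
every fusion subcategory $\cD$. The first half of the next proof follows the
approach of~\cite{DGNO1}.

\begin{prop}\label{eight}
If $\cC$ is a nilpotent modular category, then $\cC^{\boxtimes8}$ has a fusion
subcategory $\cE$ with $\cE'=\cE$.
\end{prop}

\Pf Let $\cE_0$ be a maximal symmetric fusion subcategory of $\cC$ and put
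$\cD=\cE_0'$. We claim that $\cD^{(1)}\subseteq\cE_0$. If not, let $j\ge1$ be
maximal with $\cD^{(j)}\not\subseteq\cE_0$. For simple $X\in\cD^{(j)}$, the
object $X\otimes X^*$ lies in $\cE_0$ and so centralizes $\cD$. By (\ref{proj}),
$X$ centralizes $\cD^{(1)}$, which contains $\cD^{(j)}$. Thus $\cD^{(j)}$ is
symmetric. It centralizes $\cE_0$, so the two generate a symmetric subcategory
larger than $\cE_0$. This contradiction proves the claim.

By (N2), $\cD$ is faithfully graded by a finite abelian group $Q$, with trivial
component $\cE_0$. Hence $\dim\cC=|Q|(\dim\cE_0)^2$. By the claim and
(\ref{proj}), the double braiding of simple objects $X,Y\in\cD$ is a scalar
$b(X,Y)$. If $Z$ is a simple summand of $X_1\otimes X_2$, then
$b(Z,Y)=b(X_1,Y)b(X_2,Y)$. So $b(\,\cdot\,,Y)$ is a character of the universal
grading group. It is trivial on $\cE_0$, and therefore $b$ defines a symmetric
bicharacter of $Q$. We use the same letter for its orthogonal sums.

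Choose integers with $a_1^2+a_2^2+a_3^2+a_4^2\equiv-1\pmod{|Q|}$, and let $M$ be
the integral $4\times4$ matrix of left multiplication by the quaternion with
these coordinates. Then $M^{t}M\equiv-1\pmod{|Q|}$. The subgroup
$$P=\{(x,Mx)\mid x\in Q^4\}\le Q^8$$
has order $|Q|^4$, and $b$ is trivial on $P\times P$. Let $\cE$ be the sum of the
components of $\cD^{\boxtimes8}$ with degree in $P$. It is symmetric, and
$$(\dim\cE)^2=|Q|^8(\dim\cE_0)^{16}=\dim\cC^{\boxtimes8}.$$
Hence $\cE'=\cE$. \eop

By Deligne's theorem~\cite{De}, a symmetric fusion category is equivalent to
$\Rep(G,z)$ for a finite group $G$ and a central element $z$ with $z^2=1$. In
Proposition~\ref{eight} the group $G$ is nilpotent, of class at most that of
$\cC$, by (N1).

\subsection{The obstruction of a subgroup}

\begin{de}\rm
A {\em minimal extension\/} of $\Rep(G,z)$ is a nondegenerate braided fusion
category $\cM$ of dimension $|G|^2$, together with a fully faithful braided
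functor $\Rep(G,z)\to\cM$. Equivalences of minimal extensions are required to
respect these functors up to isomorphism.
\end{de}

The image of $\Rep(G,z)$ is its own centralizer. Let $z\in H\le G$. Then
$R=\Fun(G/H)$ is a connected \'etale algebra in $\Rep(G,z)$. Its category of
modules there is $\Rep(H,z)$, and $W\otimes R$ corresponds to the restriction of
$W$ to $H$. By (A3),
$$\cM|_H:=\cM_R^0$$
is a minimal extension of $\Rep(H,z)$. Restriction commutes with Deligne
products, and by (A2) it is transitive.

We use the following theorem of Lan, Kong and Wen~\cite{LKW}; see also~\cite{Ni},
where no unitary structure is assumed.

\begin{thm}[Lan--Kong--Wen]
The classes of minimal extensions of $\Rep(G,z)$ form a finite abelian group
$\Mext(G,z)$. The product of $\cM_1$ and $\cM_2$ is the restriction of
$\cM_1\boxtimes\cM_2$ to the diagonal of $G\times G$. The identity is
$\cZ(\Rep(G,z))$.
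\end{thm}

By transitivity, restriction is a homomorphism $\Mext(G,z)\to\Mext(H,z)$.

For the rest of this section fix a minimal extension $\cM$ of $\cE=\Rep(G,z)$.
Then $\cM^{\boxtimes n}$ is a minimal extension of
$\cE^{\boxtimes n}=\Rep(G^n,\zz)$. If $L$ is a connected \'etale algebra in
$\cM^{\boxtimes n}$, then $L\cap\cE^{\boxtimes n}$ is a separable
supercommutative algebra, hence purely even. So it has the form $\Fun(G^n/H)$
for a subgroup $H$ containing $\zz$, which is unique up to conjugacy.

\begin{de}\rm
We call $H$ the {\em structure group\/} of $L$. For any subgroup $H\le G^n$
containing $\zz$, the {\em obstruction\/} of $H$ is
$$o(H)=[\,\cM^{\boxtimes n}|_H\,]\in\Mext(H,\zz).$$
\end{de}

For $z=1$ the obstruction is the restriction of a class in
$H^3(G^n,\CC^\times)$, and the next proposition is contained in Ostrik's
classification of module categories~\cite{Os}.

\begin{prop}\label{criterion}
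A subgroup $H\le G^n$ containing $\zz$ is the structure group of a Lagrangian
algebra in $\cM^{\boxtimes n}$ if and only if $o(H)=1$.
\end{prop}

\Pf Put $R=\Fun(G^n/H)$, $\cN=\cM^{\boxtimes n}|_H$ and $\cF=\Rep(H,\zz)$. By
(A2), Lagrangian algebras $L\supseteq R$ are the same as Lagrangian algebras in
$\cN$. For $W\in\cE^{\boxtimes n}$ we have
$\Hom(W,L)\cong\Hom_{\cN}(W\otimes R,L)$, and every simple object of $\cF$ is a
summand of some $W\otimes R$. So $L\cap\cE^{\boxtimes n}=R$ if and only if
$L\cap\cF=\one$ in $\cN$.

If $o(H)=1$, then $\cN\simeq\cZ(\cF)$ compatibly with $\cF$, and the algebra $I$
of (A3) has this property. Conversely, if $L$ has it, then $\Phi:\cF\to\cN_L$ is
fully faithful by (A1). Both categories have dimension $|H|$, so this functor is
an equivalence. The equivalence $\cN\simeq\cZ(\cN_L)\simeq\cZ(\cF)$ of (A3) takes
an object of $\cF$ to itself, with the half-braiding given by the symmetry of
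$\cF$. Hence $o(H)=1$. \eop

\begin{prop}\label{distance}
Let $L$ be a connected \'etale algebra in $\cM^{\boxtimes n}$ with structure
group $H$. Suppose that
\begin{enumerate}
\item every nonidentity element of $H$ has at least $d$ nonidentity coordinates;
\item $H$ projects onto $G^S$ for every set $S$ of fewer than $d$ coordinates.
\end{enumerate}
Then $d(L)\ge d$.
\end{prop}

\Pf Let $R$, $\cN$ and $\cF$ be as in the last proof. Let $X$ be a simple summand
of $L$ with support $S$, where $|S|<d$. We must show that $X\cong\one$.

Let $\widetilde X$ be the image of the multiplication map $X\otimes R\to L$. It
contains $X$, and it is a local $R$-module because $L$ is commutative. For
$W\in\cE^{\boxtimes n}$ the natural map
$W\otimes\widetilde X\to(W\otimes R)\otimes_R\widetilde X$ is an isomorphism
which intertwines the double braidings. Thus $\widetilde X$ centralizes $W$ in
$\cM^{\boxtimes n}$ if and only if it centralizes $W\otimes R$ in $\cN$.

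Suppose that $W\in\cE^{\boxtimes n}$ is supported outside $S$. Then $W$
centralizes both $X$ and $R$, and hence $\widetilde X$. By (i), the projection of
$H$ to the coordinates outside $S$ is injective. So every irreducible
representation of $H$ occurs in the restriction of such a $W$. It follows that
$\widetilde X$ centralizes all of $\cF$ in $\cN$, and therefore all of
$\cE^{\boxtimes n}$ in $\cM^{\boxtimes n}$. Consequently
$X\in(\cE^{\boxtimes n})'=\cE^{\boxtimes n}$.

Now $X$ is a summand of $R$. This means that $X$ is an irreducible
representation of $G^S$ with a nonzero $H$-fixed vector. By (ii) it is trivial.
\eop

We shall embed one group in many ways. Let $F$ be a finite group with a central
element $z_F$ of order at most $2$. An {\em embedding\/} is an injective
homomorphism $\iota:F\to G^n$ with $\iota(z_F)=\zz$. Transporting $o(\iota(F))$
along $\iota$ gives an element $o(\iota)\in\Mext(F,z_F)$. Let $e$ be the order of
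$[\cM]$ in $\Mext(G,z)$.

\begin{lem}\label{additive}
For embeddings $\iota_1:F\to G^{n_1}$ and $\iota_2:F\to G^{n_2}$, the embedding
$(\iota_1,\iota_2):F\to G^{n_1+n_2}$ has obstruction $o(\iota_1)\,o(\iota_2)$.
Moreover $o(\iota)^e=1$ for every embedding $\iota$.
\end{lem}

\Pf For the first statement, restrict first to $\iota_1(F)\times\iota_2(F)$ and
then to its diagonal. For the second, the $e$-th power of $[\cM^{\boxtimes n}]$
is the restriction of $\cM^{\boxtimes ne}$ to the diagonal copy of $G^n$ in
$(G^n)^e$. This restriction may be carried out in each of the $n$ coordinates
separately. The result is $\cZ(\cE)^{\boxtimes n}\simeq\cZ(\cE^{\boxtimes n})$,
the identity of $\Mext(G^n,\zz)$. Now restrict to $\iota(F)$. \eop

\section{Extensions of large distance}\label{large}

We take for $F$ a group of word maps in $k$ variables. It has exponentially many
homomorphisms to $G$. Because $G$ is nilpotent, the logarithm of
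$|\Mext(F,z_F)|$ grows only polynomially in $k$. A random list of polynomially
many homomorphisms is therefore long enough to contain a sublist with trivial
obstruction, and short enough that any few of its members are independent. We
need the following theorem of van Emde Boas and Kruyswijk; see \cite{AGP},
Th.~1.1.

\begin{thm}\label{zerosum}
Let $B$ be a finite abelian group of exponent at most $e$. Every sequence of at
least $e(1+\ln|B|)$ elements of $B$ has a nonempty subsequence with product $1$.
\end{thm}

\begin{thm}\label{existence}
Let $\cM$ be a minimal extension of $\Rep(G,z)$, where $G$ is nilpotent of class
at most $t$. There is a constant $C$ such that, for every $d\ge1$, some
$\cM^{\boxtimes n}$ with $1\le n\le Cd^{\,10t+1}$ contains a Lagrangian algebra
of distance at least $d$.
\end{thm}

\Pf We may assume that $G\ne1$ and that $d$ is large. All implied constants
depend only on $\cM$, $G$ and $t$.

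{\it The group $F$.} Put $k=d^2$. Let $F$ be the group of functions $G^k\to G$,
under pointwise multiplication, generated by the coordinate functions
$x_1,\ldots,x_k$ and the constant function $z_F=z$. It is nilpotent of class at
most $t$, and its exponent divides $|G|$. The $j$-th lower central factor has at
most $(k+1)^j$ generators. Hence
$$\ell:=\log_2|F|\le t(k+1)^t\log_2|G|=O(d^{2t}).$$
Evaluation at a point $g\in G^k$ is a homomorphism $F\to G$ taking $z_F$ to $z$.
By Lemma~\ref{words}, a given nonidentity element of $F$ has a nonidentity value
at a uniformly random point with probability at least $\beta=|G|^{-|G|}$. Put
$$N=\bigl\lceil e\,(1+\ln|\Mext(F,z_F)|)\bigr\rceil,\qquad
m=\bigl\lceil\beta^{-1}\ln(4Nd\,|F|)\bigr\rceil.$$
By Lemma~\ref{count}, $N=O(\ell^4)=O(d^{8t})$. Hence $m=O(d^{2t})$ and
$$n_0:=Ndm=O(d^{\,10t+1}).$$

{\it The random points.} Choose $n_0$ points of $G^k$ independently and
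uniformly. Divide the list into $N$ blocks, and each block into $d$ parts of
length $m$. We claim that with positive probability both of the following hold.
\begin{description}
\item[(a)] For each part, evaluation at its points is an injection $F\to G^m$.
\item[(b)] For any $d$ positions in the list, evaluation at the corresponding
points is a surjection $F\to G^d$.
\end{description}
The probability that (a) fails is at most $Nd\,|F|(1-\beta)^m\le\frac14$. For
(b), fix $d$ positions. The images of $x_1,\ldots,x_k$ are independent uniform
elements of $G^d$. Each maximal subgroup of the nilpotent group $G^d$ is the
kernel of a linear character, so there are at most $|G|^d$ of them. A given one
contains all $k$ images with probability at most $2^{-k}$. So (b) fails with
probability at most $(n_0|G|)^d\,2^{-d^2}$, which tends to $0$ as $d\to\infty$.
This proves the claim. Fix a list satisfying (a) and (b).

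{\it Cancelling the obstruction.} By (a), the blocks define embeddings
$\iota_1,\ldots,\iota_N:F\to G^{dm}$. By Lemma~\ref{additive} their obstructions
generate a subgroup of $\Mext(F,z_F)$ of exponent at most $e$.
Theorem~\ref{zerosum} gives a nonempty set $J$ with
$\prod_{j\in J}o(\iota_j)=1$. Let $n=|J|\,dm\le n_0$, and let $H\le G^n$ be the
image of $(\iota_j)_{j\in J}$. Then $o(H)=1$, again by Lemma~\ref{additive}. By
Proposition~\ref{criterion}, $H$ is the structure group of a Lagrangian algebra
$L$ in $\cM^{\boxtimes n}$.

By (a), a nonidentity element of $H$ has a nonidentity coordinate in each of at
least $d$ parts. By (b), $H$ projects onto any $d$ coordinates.
Proposition~\ref{distance} gives $d(L)\ge d$. \eop

\noindent{\bf Proof of Main Theorem II.\ \,} Clearly (iii) implies (ii), and (ii)
implies (i) by Main Theorem~I~(i). Suppose that $\Rep(A)$ is nilpotent of class
$t$. By Proposition~\ref{eight} and the paragraph following it,
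$\cM=\Rep(A)^{\boxtimes8}$ satisfies the hypothesis of Theorem~\ref{existence}.
The Lagrangian algebra given there is a holomorphic extension of
$A^{\otimes8n}$. A simple object which is nontrivial in $d$ of the factors $\cM$
is nontrivial in at least $d$ of the factors $\Rep(A)$. This proves (iii) with
the stated bound. \eop

\noindent{\bf Proof of Corollary~\ref{weights}.\ \,} Let $h_0>0$ be the least
conformal weight of a nonvacuum irreducible $A$-module. An extension of distance
at least $d$ coincides with $A^{\otimes n}$ in all weights below $dh_0$. If it is
holomorphic, it is a proper extension, so $n\ge d$. Thus (i) follows from Main
Theorem~II, for any positive $\alpha<1/(10t+1)$. In case (ii), Main
Theorem~I~(i) shows that the supports of size at most $2$ cover
$\{1,\ldots,n\}$. So there are at least $n/2$ of them, and the corresponding
submodules have conformal weight at most $2h$. \eop

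\section{Some families of frames}\label{cases}

If a simple object $X\not\cong\one$ is a summand of $X\otimes X^*$, then it lies
in every $\cC^{(j)}$, and $\cC$ is not nilpotent. This decides most cases at
once.

\subsection{The case of Virasoro frames}

The category $\Rep(L(\frac12,0))$ is nilpotent of class $2$. It is itself a
minimal extension of $\Rep(\ZZ_2,z)$ with $z\ne1$, generated by
$L(\frac12,\frac12)$. If a holomorphic framed VOA has structure codes $(C,D)$ in
the sense of~\cite{DGH}, its structure group is $C^\perp=D$. Comparing
Proposition~\ref{criterion} with~\cite{LY}, we see that for a code $D$ containing
the all-one word, $o(D)=1$ says that $D$ is triply even of length divisible by
$16$. Since $D\subseteq C$, the distance of the VOA is the minimum weight of $C$.

For the five frames of the $E_8$ lattice VOA, $D$ has dimension $1$, \dots,
$5$~\cite{GH}. In the first four cases $D$ has two equal coordinates, so the
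distance is $2$. In the fifth, $D$ is the first order Reed--Muller code of length
$16$ and the distance is $4$.

\subsection{The case of minimal models and of affine ${\mathfrak{sl}}_2$}

\begin{cor}
Let $c_m=1-\frac{6}{(m+2)(m+3)}$ with $m\ge1$. A tensor power of $L(c_m,0)$ has a
holomorphic extension of distance at least $3$ if and only if $m=1$. A tensor
power of the affine VOA of ${\mathfrak{sl}}_2$ at positive integer level $k$ has
one if and only if $k\le2$.
\end{cor}

\Pf For $m\ge2$ the module of conformal weight $\frac{m+1}{m+3}$ is self-dual and
occurs in its own fusion square. The same holds for the module of spin $1$ when
$k\ge3$. In the remaining cases the fusion rules are those of $\ZZ_2$ or of
$L(\frac12,0)$. Apply Main Theorem~II. \eop

\subsection{The case of holomorphic orbifolds}

Let $U$ be a unitary holomorphic VOA and $K$ a finite group of unitary
automorphisms. Then $U^K$ is unitary and strongly rational~\cite{Ri}, and
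$\Rep(U^K)\simeq\cZ(\Vect_K^\omega)$ for a $3$-cocycle $\omega$~\cite{DNR}.

\begin{cor}
The tensor powers of $U^K$ have holomorphic extensions of unbounded distance if
and only if $K$ is nilpotent.
\end{cor}

\Pf The category contains $\Rep(K)$, so it is nilpotent only if $K$ is. If $K$ is
nilpotent, the category is a product of categories of prime power dimension, one
for each Sylow subgroup, and these are nilpotent~\cite{GN}. \eop

\begin{rem}\rm
Theorem~\ref{ribet} and Lemma~\ref{full} also apply to products of copies of
$\Rep(A)$ and of its reverse. Lagrangian algebras there describe full rational
conformal field theories~\cite{KR}. So if $\Rep(A)$ is not nilpotent, every such
theory with $A^{\otimes n}$ as left and right symmetry algebra has at least $n$
nonvacuum primary fields of scaling dimension at most $2h$, however large $n$ is.
\end{rem}

\section{Appendix}

\subsection{Word maps on nilpotent groups}

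Lower bounds of the following kind are known; see Nikolov and Segal~\cite{NS}.
We include a short proof.

\begin{lem}\label{words}
Let $G$ be a finite nilpotent group. Let $w:G^k\to G$ be a product of coordinate
functions and constant functions which is not identically $1$. Then $w(g)\ne1$
for a proportion of at least $|G|^{-|G|}$ of the points $g\in G^k$.
\end{lem}

\Pf After projecting to a Sylow factor on which $w$ is not identically $1$, we
may assume that $G$ is a $p$-group. The augmentation ideal $I$ of
${\mathbb F}_p[G]$ is nilpotent, and $I^{|G|}=0$. Substitute $g_i=1+u_i$ with
$u_i\in I$, and expand $f(g)=w(g)-1$ in the group algebra. Collecting the terms
according to the set $S$ of variables which occur in them gives
$$f=\sum_{|S|<|G|}f_S.$$
Here $f_S$ depends only on the $g_i$ with $i\in S$, and it vanishes if one of
these equals $1$.

Let $S$ be maximal with $f_S\ne0$, and fix the coordinates outside $S$
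arbitrarily. For $S_1\subseteq S$ let $g^{S_1}$ be obtained from $g$ by replacing
the coordinates in $S_1$ by $1$. Then
$$\sum_{S_1\subseteq S}(-1)^{|S_1|}f(g^{S_1})=\sum_{S_2\supseteq S}f_{S_2}(g)
=f_S(g).$$
So $f$ is nonzero for at least one of the $|G|^{|S|}$ choices of the coordinates
in $S$. \eop

\subsection{The number of minimal extensions}

\begin{lem}\label{count}
There is an absolute constant $C_0$ such that
$$\log_2|\Mext(F,z)|\le C_0\,(1+\log_2|F|)^4$$
for every finite nilpotent group $F$ and every central $z\in F$ with $z^2=1$.
\end{lem}

\Pf Put $\ell=\log_2|F|$ and $P=F/\langle z\rangle$. We first bound some
cohomology groups. Let $M$ be a finite $P$-module, and let $P_1$ be a normal
subgroup of prime index in $P$. Each cohomology group of a finite cyclic group is
a subquotient of the coefficient module. So the Lyndon--Hochschild--Serre
spectral sequence gives
$$|H^i(P,M)|\le\prod_{j=0}^i|H^j(P_1,M)|.$$
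By induction on the composition length $r\le\ell$ of $P$,
\begin{equation}\label{coh}
\log_2|H^i(P,M)|\le\binom{r+i}{i}\log_2|M|\le(\ell+1)^i\log_2|M|.
\end{equation}
The group $H^3(P,\CC^\times)$ is annihilated by $|P|$, so it is a quotient of
$H^3(P,\ZZ/|P|\ZZ)$. Hence $\log_2|H^3(P,\CC^\times)|\le(\ell+1)^4$.

Let $\cN$ be a minimal extension of $\Rep(F,z)$. It contains the Tannakian
category $\Rep(P)$. By \cite{DGNO2}, Section~4.4, the pair $\cN\supseteq\Rep(P)$
is the equivariantization of a faithfully graded braided $P$-crossed category.
The trivial component $\cN_0$ of the latter is nondegenerate of dimension
$|F|^2/|P|^2\in\{1,4\}$. There are finitely many possibilities for $\cN_0$. Each
has a finite group of classes of braided autoequivalences, and a group $M$ of at
most $4$ invertible objects.

By \cite{ENO}, Theorems~1.3 and~7.12, a braided $P$-crossed extension of $\cN_0$
is determined by three pieces of data: a homomorphism from $P$ to the group of
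braided autoequivalences, an element of a torsor over $H^2(P,M)$, and an element
of a torsor over $H^3(P,\CC^\times)$. Since $P$ has a generating set of size at
most $\ell$, the bound (\ref{coh}) leaves $2^{O((\ell+1)^4)}$ possibilities for
the pair $\cN\supseteq\Rep(P)$.

It remains to count the functors $\Rep(F,z)\to\cN$. The image is the
equivariantization of a fusion subcategory of $\cN_0$ of dimension
$|\langle z\rangle|$, so there are at most three choices for it. Two braided
equivalences onto the same image differ by a symmetric autoequivalence of
$\Rep(F,z)$. By the uniqueness of the super fiber functor~\cite{De}, this comes
from an automorphism of $F$. Finally $|\Aut(F)|\le|F|^{\ell}=2^{\ell^2}$. \eop

\end{document}
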